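\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}

\title[Averaged Anticoncentration and Contraction]{Averaged Anticoncentration and Contraction
for Graham's Rearrangement Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every subset of $\Z_k\setminus\{0\}$ has a valid
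ordering whenever all prime factors of $k$ exceed an absolute constant.  This
contains the theorem of Costa, Della Fiore, Feng and Liu on moduli with
boundedly many comparable prime factors.  The same proof gives the theorem of
Kuang--Wang and Nguyen--Tran--Vu on large subsets of finite abelian groups.

There are two cases.  In the first, averaging over block lengths reduces the
necessary anticoncentration to an estimate for independent choices, and a
greedy algorithm run on a random list finds the ordering.  In the second,
almost all of the set lies in a small subgroup, and we contract the exceptions
to a single element.  The only non-elementary input is the large-set theorem of
Bedert, Buci\'c, Kravitz, Montgomery and M\"uyesser.
\end{abstract}

\keywords{Valid orderings, sequenceability, anticoncentration, greedy algorithm}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group and let $S\subseteq G\setminus\{0\}$.  An
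ordering $s_1,\ldots,s_n$ of $S$ is \emph{valid} if no two of the sums
\[
        s_1,\quad s_1+s_2,\quad\ldots,\quad s_1+\cdots+s_n
\]
coincide.  Graham \cite{Graham} (see also \cite{ErdosGraham}) conjectured that
a valid ordering always exists when $G=\Z_p$ with $p$ prime.  The same is
expected in every finite abelian group, and would follow from Alspach's
conjecture on strong sequenceability \cite{AlspachLiversidge}.

We begin with what is known.  Sets of size at most $20$ have valid orderings in
every abelian group \cite{CDFV}.  In $\Z_k$, rectification methods handle sets
that are small in terms of the least prime factor of $k$
\cite{Kravitz,Sawin,BedertKravitz,CDF}.  Sets of polynomial density are covered
by the following result, which was proved for non-abelian groups as well.

\begin{theorem}[Large sets, Bedert--Buci\'c--Kravitz--Montgomery--M\"uyesser
{\cite[Theorem~1.4]{BBKMM}}]
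\label{thm:large}
For some absolute constant $0<c<1$, if $G$ is a finite abelian group and
$S\subseteq G\setminus\{0\}$ satisfies $|S|\geq|G|^{1-c}$, then $S$ has a valid
ordering.
\end{theorem}

Pham and Sauermann \cite{PS} treated the range $C_\alpha\leq|S|\leq p^{1-\alpha}$
in $\Z_p$, and so settled Graham's conjecture for large primes.  Their method,
together with Theorem~\ref{thm:large}, was then carried over to a family of
composite moduli.

\begin{theorem}[Comparable prime factors, Costa--Della Fiore--Feng--Liu
{\cite[Theorem~1.3]{CDFL}}]
\label{thm:comparable}
Given $L\geq2$ and $\gamma\geq1$, there is $p_0(L,\gamma)$ with this property.
If $k=p_1^{e_1}\cdots p_s^{e_s}$, with positive exponents satisfying
$e_1+\cdots+e_s\leq L$ and primes satisfying
$p_0(L,\gamma)\leq p_1<\cdots<p_s\leq\gamma p_1$, then all subsets of
$\Z_k\setminus\{0\}$ have valid orderings.
\end{theorem}

Our aim is a short proof of Theorem~\ref{thm:comparable}.  The argument makes no
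use of $L$, of $\gamma$, or of cyclicity, and it gives the following.

\begin{theorem}[Finite abelian groups]
\label{thm:main}
There is an absolute constant $n_0$ such that a subset
$S\subseteq G\setminus\{0\}$ of a finite abelian group has a valid ordering
whenever
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|S|\geq n_0$, or
\item every prime factor of $|G|$ is greater than $n_0!$.
\end{enumerate}
In particular, Theorem~\ref{thm:comparable} holds with $p_0(L,\gamma)=n_0!+1$.
\end{theorem}

The contribution here is the proof rather than the statement.  Part~(i) is due
to Kuang and Wang \cite{KW} and to Nguyen, Tran and Vu \cite{NTV}, it has been
extended to all finite groups \cite{KW2}, and part~(ii) follows from it by
rectification.

The proof in \cite{CDFL} combines Kneser-type estimates on Boolean slices, two
local-repair lemmas and a recursive descent through subgroups.  The proofs in
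\cite{KW} and \cite{NTV} each distinguish four regimes: a large subset with
distinct subset sums (of each given size, in \cite{NTV}), a coset of a large
subgroup, a coset of large order, and a dense subset of a subgroup.  Both use
local repair, and both rework the absorption argument of \cite{BBKMM} to
accommodate exceptional elements.  The proof below has two cases, and it needs
no Fourier estimate on slices, Kneser's theorem, repair of collisions or descent.
Like \cite{CDFL}, it quotes Theorem~\ref{thm:large}.  Apart from that theorem it
is self-contained.

\subsection{Intermediate results for the main theorem}

Fix $0<\eps\leq1/10$.  For $S\subseteq G\setminus\{0\}$, put $n=|S|$ and
$K=\lfloor n^\eps\rfloor$.  For a character $\chi\in\widehat G$ and $u\geq0$, let
\[
        \psi(\chi)=\sum_{s\in S}\bigl(1-\Rea\chi(s)\bigr),
        \qquad
        B(u)=\{\chi\in\widehat G:\psi(\chi)\leq u\}.
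\]

\begin{definition}[Spread and concentrated sets]
The set $S$ is \emph{spread} if $|B(K)|\leq4|G|/(Kn)$.  It is
\emph{concentrated} if some subgroup $H\leq G$ satisfies $|H|\leq Kn$ and
$|S\setminus H|\leq9K^3$.
\end{definition}

In the next three statements, $n$ is assumed to be sufficiently large in terms
of $\eps$ alone.

\begin{proposition}[Dichotomy]
\label{prop:dichotomy}
The set $S$ is spread or concentrated.
\end{proposition}

\begin{theorem}[Spread sets]
\label{thm:spread}
If $S$ is spread, then it has a valid ordering.
\end{theorem}

\begin{theorem}[Concentrated sets]
\label{thm:concentrated}
If $S$ is concentrated and $\eps\leq c/5$, where $c$ is the constant of
Theorem~\ref{thm:large}, then $S$ has a valid ordering.
\end{theorem}

Theorem~\ref{thm:spread} follows the strategy of Pham and Sauermann \cite{PS}:
stay close to a random ordering, and use a joint estimate for nested subset sums
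to rule out many obstructions at one place.  We change both steps.  First, the
estimate is needed only after summing over the sizes of the subsets, and that
sum is exactly an integral of probabilities for \emph{independent} choices.  A
single Fourier bound then covers all spread sets, including those lying in a
coset.  Second, we build the ordering greedily, two terms at a time.  Apart from
the last few terms, this can fail in only one way.

For Theorem~\ref{thm:concentrated} we start, as in the reverse absorption of
\cite{CDFL}, by threading the elements outside $H$ into a short sequence.  We
then append this sequence to an ordering supplied by Theorem~\ref{thm:large}, or
substitute it for one term of such an ordering.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and deals with sets of bounded size.
Section~\ref{sec:anti} proves the dichotomy and the averaged chain estimate.
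Section~\ref{sec:spread} treats spread sets.  Section~\ref{sec:concentrated}
treats concentrated sets and deduces Theorem~\ref{thm:main}, and
Section~\ref{sec:remarks} contains two remarks.

\section{Preliminaries}
\label{sec:prelim}

We write $[m]=\{1,\ldots,m\}$, which is empty for $m\leq0$, and $\Sigma(R)$ for
the sum of a set or sequence $R$.  A \emph{block} of a sequence is a nonempty
run of consecutive terms, and a \emph{prefix} is a block containing the first
term.  A block is \emph{proper} if it is not the whole sequence.  Thus an
ordering is valid exactly when every zero-sum block is a prefix.  The symbol
$\E_\chi$ denotes the average over $\widehat G$.  Implied constants depend only
on $\eps$ unless stated otherwise.

Let $\Delta_j$ be the simplex of vectors $\mathbf t=(t_0,\ldots,t_j)$ with
$t_i\geq0$ and $\sum_it_i=1$.  The measure $d\mathbf t=dt_1\cdots dt_j$ on
$\Delta_j$ is invariant under permutations of all $j+1$ coordinates.  For
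non-negative integers $m_i$, Dirichlet's integral is
\begin{equation}
\label{eq:dirichlet}
        \int_{\Delta_j}t_0^{m_0}\cdots t_j^{m_j}\,d\mathbf t
        =\frac{m_0!\cdots m_j!}{(m_0+\cdots+m_j+j)!}.
\end{equation}

The next lemma is a form of the rectification argument of Kravitz \cite{Kravitz}
and Sawin \cite{Sawin}; for cyclic groups see \cite{CDF}.  We include the proof,
whose second half is Kravitz's.

\begin{lemma}[Small sets]
\label{lem:small}
If $S\subseteq G\setminus\{0\}$ has size $n$ and every prime factor of $|G|$
exceeds $n!$, then $S$ has a valid ordering.
\end{lemma}

\begin{proof}
Let $V\subseteq\Q^S$ be spanned by the indicator vectors of the zero-sum subsets
of $S$, and choose a basis of $V$ among them.  If $v\in V\cap\Z^S$, then by
Cramer's rule $\delta v$ is an integer combination of the basis vectors for some
integer $1\leq\delta\leq n!$.  Hence $\delta\sum_sv_ss=0$ in $G$, and so
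$\sum_sv_ss=0$.  Therefore $V$ contains no vector $\mathbf 1_s$ and no vector
$\mathbf 1_s-\mathbf 1_{s'}$ with $s\neq s'$.  A generic linear functional
vanishing on $V$ thus gives an injection $S\to\Q\setminus\{0\}$ that takes
zero-sum sets to zero-sum sets.  A valid ordering of the image pulls back to a
valid ordering of $S$.

It now suffices to show, by induction on $|X|$, that every finite nonempty
$X\subseteq\Q\setminus\{0\}$ has an ordering with the positive terms first and
with no proper zero-sum block.  Negating and reversing, we may assume that
$\Sigma(X)\geq0$.  Then all proper prefixes have positive sum as soon as the
positive terms come first.  If $X$ has only one positive element, any such
ordering works.  Otherwise, begin with a positive $a\neq\Sigma(X)$ and continue
with the ordering of $X\setminus\{a\}$ given by induction.  The latter has no
zero-sum block at all, because $\Sigma(X\setminus\{a\})\neq0$.
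\end{proof}

\section{Averaged anticoncentration and interval chains}
\label{sec:anti}

\subsection{The dichotomy}

If $\chi\in B(n/2)$, then $|\sum_{s\in S}\chi(s)|\geq n/2$.  Since
$\E_\chi|\sum_{s\in S}\chi(s)|^2=n$, we have
\begin{equation}
\label{eq:parseval}
        |B(n/2)|\leq4|G|/n.
\end{equation}
We compare the level sets of $\psi$ by multiplying them together.  This device
goes back to Hal\'asz \cite{Halasz}, and versions of it appear in
\cite{PS,CDFL,NTV}.

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
Put $B=B(K)$.  This set contains the trivial character and is closed under
inversion.  Let $B^i$ be its $i$-fold product set, with $B^0=\{1\}$.  The number
$\sqrt{2\psi(\chi)}$ is the Euclidean norm of $(1-\chi(s))_{s\in S}$, and
$|1-\chi(s)\chi'(s)|\leq|1-\chi(s)|+|1-\chi'(s)|$.  Hence
$\sqrt{\psi(\chi\chi')}\leq\sqrt{\psi(\chi)}+\sqrt{\psi(\chi')}$, and for large $n$
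\[
        B^{3K}\subseteq B(9K^3)\subseteq B(n/2).
\]

Suppose first that $B^0\subsetneq B^1\subsetneq\cdots\subsetneq B^{3K}$.  For
$i\in[K]$ choose $\chi_i\in B^{3i-1}\setminus B^{3i-2}$.  Then
$\chi_iB\subseteq B^{3i}\setminus B^{3i-3}$, so these $K$ translates of $B$ are
disjoint subsets of $B(n/2)$.  By \eqref{eq:parseval}, $S$ is spread.

Otherwise $B^i=B^{i+1}$ for some $i<3K$, and $\Gamma=B^{3K}$ is a subgroup of
$\widehat G$.  Let $H\leq G$ be its annihilator.  By orthogonality the average
of $\psi$ over $\Gamma$ equals $|S\setminus H|$, so $|S\setminus H|\leq9K^3$.  If
$S$ is not spread, then $|H|=|G|/|\Gamma|\leq|G|/|B|<Kn$, and $S$ is concentrated.
\end{proof}

\subsection{Interval chains}

For $T\subseteq G$ and $\mathbf w=(w_0,\ldots,w_j)\in G^{j+1}$, let
$\mathcal P(T,\mathbf w)$ be the family of ordered partitions $(C_0,\ldots,C_j)$
of $T$ into \emph{nonempty} sets with $\Sigma(C_i)=w_i$ for all $i$.  Put
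\[
        \Lambda(T,\mathbf w)
        =\sum_{(C_0,\ldots,C_j)\in\mathcal P(T,\mathbf w)}
        \frac{|C_0|!\cdots|C_j|!}{|T|!}.
\]
This is the probability that a uniformly random partition with prescribed part
sizes lies in $\mathcal P(T,\mathbf w)$, summed over all choices of the sizes.
The same quantity is estimated in \cite{PS,CDFL,NTV}.  It is a multipart version
of the Lubell function of a set system, and we use the familiar representation
of that function as a beta integral.

\begin{lemma}[Averaged chain estimate]
\label{lem:chain}
Fix $j,d\geq1$.  Let $S$ be spread, and let $T\subseteq S$ satisfy
$|S\setminus T|\leq d$.  Then $\Lambda(T,\mathbf w)=O_{j,d}(K^{-j})$ for every
$\mathbf w\in G^{j+1}$.
\end{lemma}

\begin{proof}
Given $\mathbf t\in\Delta_j$, put each element of $T$ independently into the
part $C_i$ with probability $t_i$.  A given partition occurs with probability
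$\prod_it_i^{|C_i|}$.  Let $p(\mathbf t)$ be the probability that the outcome
lies in $\mathcal P(T,\mathbf w)$.  By \eqref{eq:dirichlet},
\begin{equation}
\label{eq:average}
        \Lambda(T,\mathbf w)
        =\frac{(|T|+j)!}{|T|!}\int_{\Delta_j}p(\mathbf t)\,d\mathbf t.
\end{equation}
We must therefore show that the integral is $O_{j,d}((Kn)^{-j})$.  By symmetry
it is enough to integrate over the region where $t_0$ is the largest coordinate,
so that $t_0\geq\kappa:=1/(j+1)$.  Put $\tau=n^{-2/3}$, and for $\mathbf t$ in
this region let
\[
        I=\{i\in[j]:t_i<\tau\},
        \qquad
        J=[j]\setminus I,
        \qquad
        q(\mathbf t)=\Pr[\Sigma(C_i)=w_i\text{ for all }i\in J].
\]

\emph{Short parts.}  In each partition from $\mathcal P(T,\mathbf w)$, move one
element from $C_i$ to $C_0$ for every $i\in I$.  This map is injective, since the
element taken from $C_i$ is $w_i$ minus the sum of what remains.  It does not
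change the parts indexed by $J$.  Comparing the probability of each partition
with that of its image gives
\begin{equation}
\label{eq:short}
        p(\mathbf t)\leq q(\mathbf t)\prod_{i\in I}\frac{t_i}{t_0}.
\end{equation}

\emph{Long parts.}  For complex numbers $\zeta_0=1,\zeta_1,\ldots,\zeta_j$ of
modulus one,
\[
        \Bigl|\sum_{i=0}^jt_i\zeta_i\Bigr|^2
        =1-\sum_{i,i'}t_it_{i'}\bigl(1-\Rea\zeta_i\overline{\zeta_{i'}}\bigr)
        \leq\exp\Bigl(-2t_0\sum_{i=1}^jt_i(1-\Rea\zeta_i)\Bigr).
\]
Let $\chi_i$, for $i\in J$, be independent uniformly random characters, and put
$\chi_i=1$ for $i\notin J$.  Note that
$\sum_{s\in T}(1-\Rea\chi(s))\geq\psi(\chi)-2d$.  Fourier inversion on $G^J$ and
the preceding inequality give
\begin{equation}
\label{eq:long}
        q(\mathbf t)
        \leq\E\prod_{s\in T}\Bigl|\sum_{i=0}^jt_i\chi_i(s)\Bigr|
        \leq e^{2d}\prod_{i\in J}\E_\chi e^{-\kappa t_i\psi(\chi)}.
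\end{equation}

\emph{Integration.}  By \eqref{eq:short} and \eqref{eq:long}, we have
$p(\mathbf t)\leq e^{2d}\prod_{i=1}^jf(t_i)$, where $f(t)=t/\kappa$ for $t<\tau$
and $f(t)=\E_\chi e^{-\kappa t\psi(\chi)}$ for $t\geq\tau$.  Split the characters
into $B(K)$, $B(n/2)\setminus B(K)$ and the rest.  The first class has density
at most $4/(Kn)$ because $S$ is spread, and the second has density at most $4/n$
by \eqref{eq:parseval}.  Hence
\[
        \int_0^1f(t)\,dt
        \leq\frac{\tau^2}{2\kappa}+\frac4{Kn}
        +\frac4n\cdot\frac1{\kappa K}+e^{-\kappa\tau n/2}
        =O_j\Bigl(\frac1{Kn}\Bigr),
\]
where we used $K\leq n^{1/3}$.  The integral of $p$ over our region is at most
$e^{2d}(\int_0^1f)^j$, as required.
\end{proof}

\section{Spread sets via greedy ordering}
\label{sec:spread}

Let $S$ be spread, and put $r=\lceil2/\eps\rceil$.  Let $x_1,\ldots,x_n$ be a
uniformly random ordering of $S$, and write $x(I)=\sum_{i\in I}x_i$ for
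$I\subseteq[n]$.

\begin{definition}[Windows and obstructions]
A set $X\subseteq[n]$ is \emph{near-initial} if
\[
        \bigl[\,|X|-4r-1\,\bigr]\subseteq X\subseteq\bigl[\,|X|+4r+1\,\bigr].
\]
Its \emph{window} $W(X)$ consists of the $2r+1$ least elements of
$[n]\setminus X$, or of all of them if there are fewer.  An \emph{obstruction}
for $X$ is a nonempty near-initial set $Y\subsetneq X$ such that
$x(X\setminus Y)+x(J)=0$ for some $J\subseteq W(X)$.
\end{definition}

There are $O(1)$ near-initial sets of each size.

\begin{lemma}[Nested obstructions]
\label{lem:obstructions}
Fix a near-initial set $X$ and $j\in[r]$.  The probability that $X$ has
obstructions $Y_1\subsetneq\cdots\subsetneq Y_j$ is $O(K^{-j})$.
\end{lemma}

\begin{proof}
Condition on the values $x_i$ with $i\in W(X)$, and let $T$ be the set of the
other elements of $S$.  For a fixed chain
$\varnothing\neq Y_1\subsetneq\cdots\subsetneq Y_j\subsetneq Y_{j+1}=X$ of
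near-initial sets, put
\[
        C_i=\{x_a:a\in Y_{i+1}\setminus Y_i\}\quad(i\in[j]),
        \qquad
        C_0=T\setminus(C_1\cup\cdots\cup C_j).
\]
Then $(C_0,\ldots,C_j)$ is a uniformly random partition of $T$ with prescribed
part sizes.  All these sizes are positive; for $C_0$ this holds because
$Y_1\neq\varnothing$.

If $Y_i$ is an obstruction, then $\Sigma(C_i)+\cdots+\Sigma(C_j)=x(X\setminus Y_i)$
is one of the at most $2^{2r+1}$ known values $-x(J)$ with $J\subseteq W(X)$.  So
if $Y_1,\ldots,Y_j$ are all obstructions, the partition lies in
$\mathcal P(T,\mathbf w)$ for one of $O(1)$ vectors $\mathbf w$, whose list
depends only on the conditioned values.  Each choice of part sizes comes from
$O(1)$ chains.  A union bound over the chains therefore gives
$O(\max_{\mathbf w}\Lambda(T,\mathbf w))$, which is $O(K^{-j})$ by
Lemma~\ref{lem:chain}.
\end{proof}

The algorithm below places a prescribed element after a freely chosen helper.
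Two-step extensions of this kind are used in \cite[Section~2]{BBKMM} and
\cite[Lemma~5.2]{CDFL}.  We always prescribe the earliest unused element of the
list, and this keeps the set of used indices near-initial.

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Consider the following properties of the list $x_1,\ldots,x_n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item No near-initial set has obstructions $Y_1\subsetneq\cdots\subsetneq Y_r$.
\item No near-initial set of size at least $n-2r$ has an obstruction.
\item If $X$ is near-initial and $|X|\geq n-2r$, then $x(J)\neq0$ for every
      nonempty $J\subseteq W(X)$.
\end{enumerate}
By Lemma~\ref{lem:obstructions}, (a) fails with probability $O(nK^{-r})$ and (b)
with probability $O(1/K)$.  Property (c) concerns $O(1)$ sets $J$ of size at most
$2r$, and exposing all but one term of $x(J)$ shows that it fails with
probability $O(1/n)$.  All three bounds tend to zero, so we may fix a list
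satisfying (a)--(c).

We reorder the indices.  Let $X_s$ denote the set of the first $s$ indices
chosen, with $X_0=\varnothing$; we need $x(X_1),\ldots,x(X_n)$ to be distinct.
Suppose that an even number $u<n-2r$ of indices has been chosen and that
$x(X_1),\ldots,x(X_u)$ are distinct.  Let $e$ be the least element of $W(X_u)$.
In the next \emph{round} we choose one of the $2r$ other indices $i\in W(X_u)$
such that
\begin{equation}
\label{eq:step}
        x(X_u)+x_i,\quad x(X_u)+x_i+x_e
        \ \notin\ \{x(X_1),\ldots,x(X_u)\},
\end{equation}
and we append $i$ and then $e$.  The two new sums differ from each other because
$x_e\neq0$.

\emph{The sets produced by the rounds are near-initial.}  Since
$W(X_u)\subseteq[u+2r+1]$, induction gives $X_s\subseteq[s+2r]$ for all $s$.  In
particular, for even $v$, at most $2r$ elements of $[v]$ are missing from $X_v$.
Each round uses the least missing index, so $[v]\subseteq X_{v+4r}$ whenever the
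latter set has been constructed.  Hence $[s-4r-1]\subseteq X_s$ for all $s$.

\emph{Every round can be carried out.}  The elements $x_i$ are distinct, so each
value $x(X_s)$ with $s\in[u]$ rules out at most two choices of $i$ in
\eqref{eq:step}.  The value $x(X_u)$ rules out at most one, because $x_i\neq0$.
If $s<u$ and $x(X_s)$ rules out some $i$, then $X_s$ is an obstruction for $X_u$.
By (a) there are at most $r-1$ such $s$.  Thus at most $2r-1$ of the $2r$ choices
are ruled out.

\emph{The last terms.}  The rounds stop at some $u\geq n-2r$, when
$W(X_u)=[n]\setminus X_u$.  Append these indices in any order.  Suppose that
$x(X_s)=x(X_{s'})$ with $1\leq s<s'$ and $s'>u$.  If $s<u$, then $X_s$ is an
obstruction for $X_u$, contrary to (b).  If $s\geq u$, then
$J=X_{s'}\setminus X_s$ contradicts (c).  The ordering is therefore valid.
\end{proof}

\section{Concentrated sets via contraction}
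\label{sec:concentrated}

We first order the exceptional elements in the quotient.  The first paragraph of
the next proof is the argument of \cite[Lemma~5.4]{CDFL}, and the second allows
for elements of small order.

\begin{lemma}[Quotient ordering]
\label{lem:quotient}
Consider a multiset of $t\geq2$ non-zero elements of an abelian group.  Either it
has an ordering in which every proper prefix has non-zero sum, or it lies in a
subgroup of order less than $t$.
\end{lemma}

\begin{proof}
Fill the positions from right to left.  When $j\geq2$ elements remain and their
sum is $g$, put in position $j$ one that differs from $g$.  The prefix of length
$j-1$ will then have non-zero sum.  If this is always possible, we are done.

Otherwise, at some stage all $j\geq2$ remaining elements equal $g$.  Put them in
the first $j$ positions.  Then $jg=g$, so $|\langle g\rangle|<t$, and all proper
prefixes of length at least $j$ have non-zero sum.  If every term lies in
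$\langle g\rangle$, the second alternative holds.  If not, let $i>j$ be the
position of the first term outside $\langle g\rangle$, and move that term to the
front.  The prefixes of length at most $i$ now have sums outside
$\langle g\rangle$, and the sums of the longer ones are unchanged.
\end{proof}

Next we insert helpers between the exceptional elements.  The last requirement
in the following lemma will let us treat the resulting sequence as one new
element.  It takes the place of the terminal correction and the cycle trick of
\cite[Lemmas~5.5 and~5.6]{CDFL}.

\begin{lemma}[A contractible sequence]
\label{lem:helpers}
Let $e_1,\ldots,e_t\in G\setminus\{0\}$ be distinct, where $t\geq2$, and let
$A\subseteq G\setminus\{e_1,\ldots,e_t\}$ have size $m\geq100t^2$.  One can insert
the elements of some set $F\subseteq A$, with $|F|\leq t+2$, between the terms of
$(e_1,\ldots,e_t)$ so that the resulting sequence $Q$ has no zero-sum block and
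$\Sigma(Q)\notin A\setminus F$.
\end{lemma}

\begin{proof}
Let $h_1,\ldots,h_{t+2}$ be independent uniformly random elements of $A$.  For
$\ell\in\{t,t+1,t+2\}$, put
\[
        Q_\ell=(e_1,h_1,e_2,h_2,\ldots,e_{t-1},h_{t-1},h_t,\ldots,h_\ell,e_t),
        \qquad
        \sigma_\ell=\Sigma(Q_\ell).
\]
Call $Q_\ell$ \emph{clean} if $h_1,\ldots,h_\ell$ are distinct and no block has
sum zero.  A block containing no $h_i$ is a single non-zero term.  So $Q_\ell$ is
clean unless one of at most $8t^2$ fixed equations of the form
\begin{equation}
\label{eq:defects}
        h_i-h_j=0\quad(i<j)
        \qquad\text{or}\qquad
        h_i+h_{i+1}+\cdots+h_j=z\quad(i\leq j)
\end{equation}
holds.  Each has probability at most $1/m$, so $Q_\ell$ is clean with probability
greater than $0.9$.  If $\Pr[\sigma_\ell\notin A]\geq0.1$ for $\ell=t$ or
$\ell=t+1$, then some clean $Q_\ell$ has $\sigma_\ell\notin A$, and we are done.

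Assume therefore that $\sigma_t$ and $\sigma_{t+1}$ each lie in $A$ with
probability at least $0.9$.  We show that $A$ is then nearly symmetric.  The
function $\rho(y)=|A\cap(A-y)|/m$ on $G$ is even, takes values in $[0,1]$, and has
total sum $m$.  Since $\sigma_t$ takes each value with probability at most $1/m$,
\[
        0.9\leq\Pr[\sigma_{t+1}\in A]=\E\,\rho(\sigma_t)
        \leq0.1+\frac1m\sum_{y\in A}\rho(y).
\]
Thus $\rho$ has sum at least $0.8m$ on $A$, and likewise on $-A$.  Hence it has
sum at least $0.6m$ on $A\cap(-A)$, and so $|A\cap(-A)|\geq0.6m$.  It follows that
\[
        \Pr[\sigma_{t+1}=0]=\frac1m\Pr[\sigma_t\in-A]
        \geq\frac{0.9-0.4}{m}=\frac1{2m}.
\]

The variable $\sigma_{t+2}-h_2$ is distributed as $\sigma_{t+1}$, so the equation
$\sigma_{t+2}-h_2=0$ also holds with probability at least $1/(2m)$.  Its unknowns
are $h_1,h_3,\ldots,h_{t+2}$.  There are at least three of them and their indices
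are not consecutive, so no equation in \eqref{eq:defects} has the same set of
unknowns.  Two equations with coefficients $\pm1$ and different nonempty sets of
unknowns hold together with probability at most $m^{-2}$, as one sees by exposing
last an unknown that occurs in only one of them.  Consequently
\[
        \Pr[Q_{t+2}\text{ is clean and }\sigma_{t+2}=h_2]
        \geq\frac1{2m}-\frac{8t^2}{m^2}>0.
\]
Any such outcome gives a sequence $Q$ with $\Sigma(Q)\in F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concentrated}]
For large $n$ we have $9K^4n\leq n^{1+c}$ and $n^{(1+c)(1-c)}\leq n/2$.  So by
Theorem~\ref{thm:large},
\begin{equation}
\label{eq:dense}
\begin{gathered}
        \text{any set of at least $n/2$ non-zero elements of a subgroup}\\
        \text{of order at most $9K^4n$ has a valid ordering.}
\end{gathered}
\end{equation}
Let $H$ satisfy $|H|\leq Kn$ and $t:=|S\setminus H|\leq9K^3$, and put $A=S\cap H$.
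If $t\leq1$, order $A$ by \eqref{eq:dense} and append the remaining element, if
there is one.  Its partial sum is the only one outside $H$.

Let $t\geq2$, and apply Lemma~\ref{lem:quotient} to the images in $G/H$ of the
elements of $S\setminus H$.  In the second alternative, $S$ lies in a subgroup of
order less than $t|H|\leq9K^4n$, and \eqref{eq:dense} applies to $S$ itself.  In
the first, we obtain an ordering $e_1,\ldots,e_t$ of $S\setminus H$ whose proper
prefixes have sums outside $H$.  Since $t\leq9n^{3/10}$, we have $|A|\geq100t^2$
for large $n$.  Let $Q$ and $F$ be given by Lemma~\ref{lem:helpers}, and put
$\sigma=\Sigma(Q)$.  The prefix sums of $Q$ are distinct.  Those of its proper
prefixes lie outside $H$, because $Q$ starts with $e_1$, ends with $e_t$, and
$F\subseteq H$.  Moreover, $\sigma\notin(A\setminus F)\cup\{0\}$ and
$|A\setminus F|\geq n-2t-2\geq n/2$.

If $\sigma\notin H$, take a valid ordering of $A\setminus F$ from
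\eqref{eq:dense} and follow it by $Q$.  If $\sigma\in H$, take a valid ordering of
$(A\setminus F)\cup\{\sigma\}$ from \eqref{eq:dense} and replace the term $\sigma$
by the sequence $Q$.  Either way we get an ordering of $S$.  Its partial sums are
the old ones, which are distinct and lie in $H$, together with new ones, which
are distinct and lie outside $H$.  Hence it is valid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps=\min\{c/5,1/10\}$, and let $n_0$ be large enough for
Proposition~\ref{prop:dichotomy} and Theorems~\ref{thm:spread}
and~\ref{thm:concentrated} to hold whenever $n\geq n_0$.  Together they give (i).
Under (ii), sets of size at least $n_0$ are covered by (i), and all smaller sets
by Lemma~\ref{lem:small}.  Finally, if $k$ is as in Theorem~\ref{thm:comparable}
with $p_1\geq n_0!+1$, then $G=\Z_k$ satisfies (ii).
\end{proof}

\section{Concluding remarks}
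\label{sec:remarks}

Sections~\ref{sec:anti} and~\ref{sec:spread} do not use Theorem~\ref{thm:large},
and on their own they reprove the theorem of Pham and Sauermann.  Indeed, let
$S\subseteq\Z_p\setminus\{0\}$ have size $n\leq p^{1-\alpha}$, and take
$\eps=\min\{\alpha,1/10\}$.  Then $Kn<p$, and $9K^3<n$ for large $n$.  Neither
subgroup of $\Z_p$ can witness concentration, so $S$ is spread.

The argument concerns valid orderings, in which one partial sum may equal zero.
It does not establish strong sequenceability, and it says nothing about sets of
size less than $n_0$ in groups whose order has a small prime factor.

\subsection*{Statement on the use of generative AI}

The proofs and the text were produced by Claude (Anthropic).  They have not been
refereed or formally verified.

\end{document}
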